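\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\simp}{\mathrm{sim}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notconv}[thm]{Notations and Conventions}

\begin{document}

\title{A short proof of elimination of imaginaries\\ for bounded pseudo real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
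We give a short proof of Montenegro's theorem that a bounded PRC field eliminates imaginaries once constants are added to the ring language. The proof needs no amalgamation theorem for types, and it covers bounded PAC fields of characteristic zero at the same time.
\end{abstract}

\section{Introduction}

\emph{Pseudo algebraically closed} (PAC) fields, over which all absolutely irreducible varieties have rational points, go back to Ax \cite{Ax}. Call a field \emph{bounded} when its extensions of any given degree are finite in number. By a theorem of Hrushovski \cite[Section 3]{Hru}, bounded PAC fields of characteristic zero eliminate imaginaries after suitable constants are named.

\emph{Pseudo real closed} (PRC) fields, due to Basarab \cite{Bas} and Prestel \cite{Pre}, are the counterpart with orders: a rational point is required only of those varieties that have a simple point in every real closure. Montenegro \cite{Mon2} extended Hrushovski's theorem to this class.

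\begin{mainthm}
Let $K$ be a bounded PRC field of characteristic zero and let $K_0\prec K$ be countable. The theory of $K$, in the ring language with constants for $K_0$, eliminates imaginaries.
\end{mainthm}

The proof in \cite{Mon2} develops an auxiliary many-sorted theory $VO_n$ in order to decompose definable subsets of the line canonically. It then reduces to transcendence degree one and concludes with the density and amalgamation theorems of \cite{Mon1}. Fields without orders are referred to \cite{Hru}. Montenegro and Rideau-Kikuchi \cite{MR1} later repaired a small gap in that proof. They also isolated the general criterion behind such arguments, which they apply by combining quantifier-free invariant extensions of types with an amalgamation theorem. The recent work \cite{Gon} on valued PAC fields follows the same scheme.

Our proof rests on two geometric statements. Let $X$ be a definable set with code $e$, and let $E$ be the field of real elements algebraic over $e$.
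\begin{enumerate}
\item[(a)] The closures of an $e$-definable set, for the Zariski topology and for the orders, are invariant over $E$. This lets us put the parameters of $X$ in a prescribed position without changing $X$.
\item[(b)] A generic common solution of two existential formulas, with parameters in relatively algebraically closed fields $A$ and $B$, comes from a simple point of a variety defined over the compositum $AB$ itself.
\end{enumerate}
If an automorphism $\sigma$ over $E$ moved $X$, then (b) would give a variety witnessing $X\setminus\sigma X\neq\emptyset$. By (a) we could transport it to a variety witnessing $X\setminus X\neq\emptyset$.

Thus we need no auxiliary theory, canonical decomposition, invariant types or induction on the number of variables. Nor do we need a description of the types or of model-theoretic algebraic closure. The only results on PRC fields that we quote are three basic theorems of Prestel (Facts \ref{PRC} and \ref{Prestel}).

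Several ideas are borrowed. Moving parameters over $e$ into independent position is Hrushovski's strategy, and (a) and (b) take the places of the two hypotheses in the criterion of \cite{MR1}. The first step of Lemma \ref{orderclosure} is the argument behind the density theorem of \cite{Mon1}; see also \cite{MR2}. Statement (b) is a geometric form of the specialization argument that underlies independence theorems for fields, as in \cite[Section 1]{CH}.

Section \ref{prelim} collects the preliminaries and fixes the theory $T$. Section \ref{closures} proves (a). Section \ref{EI} proves (b) and deduces the theorem (Theorem \ref{main}).

\section{Pseudo real closed fields}\label{prelim}

\begin{notconv}\label{conv}
Every field has characteristic zero. Algebraic sets are affine, and a \emph{variety} is an absolutely irreducible algebraic set. We write $W^{\simp}$ for the set of simple points of a variety $W$, and $AB$ for the compositum of two fields. \emph{Free} means algebraically independent. We use the following standard facts \cite[Chapter III]{Lang}.
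\begin{enumerate}
\item An algebraic set has a smallest field of definition. An automorphism of the ambient algebraically closed field preserves the set if and only if it fixes that field pointwise.
\item An algebraic set whose $F$-points are Zariski dense is defined over $F$.
\item If $F$ is relatively algebraically closed in $F(b)$, then the locus $V$ of the tuple $b$ over $F$ is a variety. For $F'\supseteq F$, the tuple $b$ is free from $F'$ over $F$ if and only if it is a generic point of $V$ over $F'$.
\end{enumerate}
\end{notconv}

\begin{fact}[{\cite[Theorem 1.2]{Pre}}]\label{PRC}
These two properties of a field $M$ are equivalent, and they define the PRC fields.
\begin{enumerate}
\item As a ring, $M$ is existentially closed in each extension $N$ such that $N\cap M^{\alg}=M$ and all orders of $M$ extend to $N$.
\item Each variety defined over $M$ with a simple point in every real closure of $M$ has an $M$-point.
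\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorems 4.1 and 1.7]{Pre}}]\label{Prestel}
\leavevmode
\begin{enumerate}
\item PRC fields form an elementary class.
\item Let $M$ be a PRC field with exactly $n\geq1$ orders, and let $R_1,\dots,R_n$ be the corresponding real closures. Let $W$ be a variety defined over $M$. For each $i$, let $O_i\subseteq W(R_i)$ be open in the order topology and contain a simple point. Then some point of $W(M)$ lies in every $O_i$.
\end{enumerate}
\end{fact}

Part (2) is the geometric form of Prestel's Theorem 1.7, as recalled in \cite[Section 2]{Mon1}. Besides Tarski's quantifier elimination, we use one classical consequence of definable choice in real closed fields.

\begin{fact}[{see \cite[Chapter 6]{vdD}}]\label{RCF}
Let $R$ be real closed and $S\subseteq R^m$ semialgebraic. There is a finite tuple $s$ in $R$ such that an automorphism of $R$ preserves $S$ if and only if it fixes $s$.
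\end{fact}

\subsection{Bounded pseudo real closed fields}

\begin{nota}
Let $K$ be a bounded PRC field, let $K_0\prec K$ be countable, and put $k=K_0^{\alg}$. Let $\LL$ be the ring language with constants for $K_0$, and let $T=\mathrm{Th}_{\LL}(K)$. Every model of $T$ is PRC by Fact \ref{Prestel}(1). A subfield of a model $M$ is \emph{closed} if it contains $K_0$ and is relatively algebraically closed in $M$. The letter $\pi$ denotes the projection onto the first $m$ coordinates.
\end{nota}

The next lemma is known (compare \cite[Section 3]{Mon1}). We include its short proof.

\begin{lem}\label{basic}
Let $M\models T$ and let $K_0\subseteq A\subseteq M$ be a subfield.
\begin{enumerate}
\item $M\cap Ak=A$. If $A$ is closed, then $A^{\alg}=Ak$.
\item There are $n\geq0$ and $\LL$-formulas defining relations $<_1,\dots,<_n$ which, in every model of $T$, list all the orders without repetition.
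\item Every definable subset of $M^m$ has the form $\pi Z(M)$ for an algebraic set $Z$ defined over $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $K_0\prec M$, the fields $M$ and $k$ are linearly disjoint over $K_0$. Hence $M$ and $Ak$ are linearly disjoint over $A$, and $M\cap Ak=A$.

For each $d$, there are finitely many irreducible polynomials over $K$ such that every extension of $K$ of degree $d$ is generated by a root of one of them. This is a first-order property of their coefficients. So they can be chosen over $K_0$, and then they have the same property over $M$. Thus $M^{\alg}=Mk$. If $A$ is closed, then $A^{\alg}$ is linearly disjoint from $M$ over $A$, while its subfield $Ak$ already spans $M^{\alg}$ over $M$. Hence $A^{\alg}=Ak$.

(2) Likewise, a fixed finite subset of $K_0$ is a system of representatives for the nonzero square classes in every model. The positive cone of an order is a union of such classes, and an $\LL$-sentence expresses that a given union is a positive cone. So the same unions give the orders in all models. Note that the resulting definitions of $x>_i0$ are existential.

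(3) Let $M\subseteq N$ be models of $T$. By (1), $N\cap M^{\alg}=N\cap Mk=M$. By (2), each order of $M$ extends to $N$. So $M$ is existentially closed in $N$, and $T$ is model complete by Robinson's test. In an existential formula, inequations can be replaced by equations in additional variables.
\end{proof}

By (2), it makes no difference whether the orders are added to the language. The case $n=0$ is allowed, and so is the case where $K$ is real closed.

\section{Closures of definable sets}\label{closures}

From now on $M$ is a monster model of $T$, and $R_i$ is its real closure for $<_i$. Every automorphism of $M$ preserves $<_i$, so it extends uniquely to $R_i$. Fix $e\in M^{\eq}$ and put
\[
E=\acl^{\eq}(e)\cap M,\qquad \Gamma=\Aut(M/Ee).
\]
Then $E$ is a countable closed subfield, and it contains every element of $M$ whose $\Gamma$-orbit is finite.

\begin{lem}\label{zariski}
Let $D\subseteq M^m$ be $Ee$-definable, let $b\in D$, and let $V$ be the locus of $b$ over $E$. Then $D\cap V$ is Zariski dense in $V$.
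\end{lem}

\begin{proof}
The Zariski closure of $D\cap V$ is defined over $M$ and is $\Gamma$-invariant. Its smallest field of definition is therefore fixed pointwise by $\Gamma$, and so lies in $E$. Since this closure contains $b$, it contains $V$.
\end{proof}

\begin{defn}
Suppose $n\geq1$. Embed $M^m$ diagonally in $P=R_1^m\times\dots\times R_n^m$, and give $P$ the product of the order topologies. For $D\subseteq M^m$, let $\overline D$ be the closure of $D$ in $P$.
\end{defn}

\begin{lem}\label{orderclosure}
Suppose $n\geq1$. If $D\subseteq M^m$ is $Ee$-definable and $\sigma\in\Aut(M/E)$, then $\sigma D\subseteq\overline D$.
\end{lem}

\begin{proof}
\emph{Step 1: $\overline D$ is a finite union of products of semialgebraic sets.}
Write $D=\pi Z(M)$, by Lemma \ref{basic}(3). There are finitely many varieties $W_j\subseteq Z$, defined over $M$, with $Z(M)=\bigcup_jW_j^{\simp}(M)$. Indeed, the irreducible components of the Zariski closure of $Z(M)$ have dense sets of $M$-points, so they are defined over $M$. Take these components, and treat their singular loci by induction on dimension. Now
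\[
D\subseteq\bigcup_j\prod_{i=1}^n\pi W_j^{\simp}(R_i)\subseteq\overline D,
\]
the second inclusion by Fact \ref{Prestel}(2). Hence $\overline D=\bigcup_j\prod_iS_{ij}$, where $S_{ij}$ is the closure of $\pi W_j^{\simp}(R_i)$ in $R_i^m$, a semialgebraic set.

\emph{Step 2: $\sigma$ preserves the slices of $\overline D$.}
Fix $i$. An \emph{$i$-slice} is a set
\[
\{u\in R_i^m:(z_1,\dots,z_{i-1},u,z_{i+1},\dots,z_n)\in\overline D\},\qquad z\in P.
\]
Each $i$-slice is a union of some of the $S_{ij}$. So the $i$-slices are semialgebraic and finite in number. The group $\Gamma$ acts on $P$ by homeomorphisms and preserves $D$, so it permutes them.

Let $S$ be an $i$-slice and let $s$ be as in Fact \ref{RCF}. Then $s$ has finite $\Gamma$-orbit, and so do the minimal polynomials over $M$ of its coordinates. These polynomials therefore have coefficients in $E$. Since $\sigma$ fixes $E$ and is increasing on $R_i$, it fixes each of their roots in $R_i$. Thus $\sigma s=s$ and $\sigma S=S$.

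By Step 2, applying $\sigma$ to the $i$-th coordinate alone maps $\overline D$ into itself. Doing so for $i=1,\dots,n$ in turn gives $\sigma\overline D\subseteq\overline D$.
\end{proof}

\begin{prop}\label{move}
Let $A$ and $B$ be small subfields of $M$ containing $E$.
\begin{enumerate}
\item There is $\tau\in\Gamma$ such that $\tau B$ is free from $A$ over $E$.
\item Let $\sigma\in\Aut(M/E)$, and suppose that $\sigma B$ is free from $A$ over $E$. Then there are $\tau\in\Gamma$ and a field isomorphism
\[
\theta\colon A\cdot\sigma B\longrightarrow A\cdot\tau B
\]
that preserves every $<_i$, is the identity on $A$, and agrees with $\tau\sigma^{-1}$ on $\sigma B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b$ be a finite tuple from $B$, with locus $V$ over $E$. Let $D$ be an $Ee$-definable set containing $b$, and let $g_1,\dots,g_r\in A[x]$ be polynomials, none of which vanishes identically on $V$. Shrinking $D$, we may assume $D\subseteq V$.

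(1) As $V$ is irreducible, Lemma \ref{zariski} gives $b^*\in D$ with $g_j(b^*)\neq0$ for all $j$. By compactness, the type over $Ee$ of an enumeration of $B$ has a realization in which every finite subtuple is generic over $A$ in its locus over $E$. Homogeneity gives $\tau$.

(2) Here $\sigma b$ is generic in $V$ over $A$. So every polynomial over $A$ that vanishes at $\sigma b$ vanishes on $D$, and $g_j(\sigma b)\neq0$ for all $j$. We can choose $b^*$ in (1) so that, in addition, $g_j(b^*)$ and $g_j(\sigma b)$ have the same $<_i$-sign for all $i$ and $j$. For $n=0$ this asks nothing more. For $n\geq1$ the sign conditions define an open neighbourhood of $\sigma b$ in $P$, which meets $D$ by Lemma \ref{orderclosure}.

By compactness and homogeneity, there is $\tau\in\Gamma$ such that, for every finite tuple $b$ from $B$, the tuples $\tau b$ and $\sigma b$ satisfy the same polynomial equations and $<_i$-inequalities over $A$. This defines $\theta$.
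\end{proof}

\section{Elimination of imaginaries in bounded PRC fields}\label{EI}

For algebraic sets $Z\subseteq\Aff^{m+l}$ and $Z'\subseteq\Aff^{m+l'}$, write
\[
Z\times_mZ'=\{(x,y,y'):(x,y)\in Z\text{ and }(x,y')\in Z'\}.
\]
The $M$-points of this set project onto $\pi Z(M)\cap\pi Z'(M)$. We use the basic properties of smooth morphisms, including generic smoothness in characteristic zero \cite[III.10]{Har}.

\begin{prop}\label{fibre}
Let $A$ and $B$ be closed subfields of $M$ containing $E$. Let $Z$ and $Z'$ be algebraic sets defined over $A$ and $B$ respectively. Suppose that some $c\in\pi Z(M)\cap\pi Z'(M)$ is free from $A$ over $E$ and free from $B$ over $E$. Then $Z\times_mZ'$ contains a variety $U$ that is defined over $AB$ and has a simple $M$-point.
\end{prop}

\begin{proof}
Choose $(c,y)\in Z(M)$ and $(c,y')\in Z'(M)$. Let $V$ be the locus of $c$ over $E$, let $W$ be the locus of $(c,y)$ over $A$, and let $W'$ be the locus of $(c,y')$ over $B$. These are varieties because $E$, $A$ and $B$ are closed. By freeness, the projections $W\to V$ and $W'\to V$ are dominant.

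By generic smoothness, we may replace $V$, $W$, $W'$ by dense open subsets, defined over $E$, $A$, $B$ respectively, so that $V$ and both projections are smooth. These subsets still contain the generic points $c$, $(c,y)$ and $(c,y')$. Then $Y=W\times_VW'$ is smooth over $V$, and hence smooth. So the $M$-point $(c,y,y')$ lies on exactly one absolutely irreducible component $Y_0$ of $Y$, and $Y_0$ is open in $Y$.

Let $U$ be the Zariski closure of $Y_0$. It is a variety contained in $Z\times_mZ'$, and $(c,y,y')$ is a simple point of it. By uniqueness, $Y_0$ is invariant under $\mathrm{Gal}(M^{\alg}/M)$. Hence $U$ is defined over $M$.

We claim that $U$ is also defined over $A^{\alg}B^{\alg}$. Let $O$ be a nonempty Zariski open subset of $Y_0$. Smooth morphisms are open, so the image of $O$ in $V$ contains a point $v\in V(E^{\alg})$. The fibre of $Y$ over $v$ is $W_v\times W'_v$, where $W_v$ is defined over $A^{\alg}$ and $W'_v$ over $B^{\alg}$. Thus $W_v(A^{\alg})\times W'_v(B^{\alg})$ is dense in this fibre, and so meets $O$. The points of $U$ with coordinates in $A^{\alg}B^{\alg}$ are therefore Zariski dense, which proves the claim.

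By Lemma \ref{basic}(1), the smallest field of definition of $U$ is contained in
\[
M\cap A^{\alg}B^{\alg}=M\cap ABk=AB.\qedhere
\]
\end{proof}

\begin{rem}
The role of the constants is visible for the curves $y^2=ax$ and $y'^2=bx$, with $a\in A^\times$ and $b\in B^\times$. Their fibre product splits into two components, and $\sqrt{a/b}$ is needed to define them. If $\sqrt{a/b}\in M$, then $a=r\alpha^2$ and $b=r\beta^2$ for some $r\in K_0$, $\alpha\in A$ and $\beta\in B$. So this square root already lies in $AB$.
\end{rem}

\begin{thm}\label{main}
The theory $T$ eliminates imaginaries.
\end{thm}

\begin{proof}
Let $X\subseteq M^m$ be definable, let $e\in M^{\eq}$ be its code, and let $E$ and $\Gamma$ be as in Section \ref{closures}. We first show that every $\sigma\in\Aut(M/E)$ preserves $X$. Suppose not. Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we find $c\in X\setminus\sigma X$.

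By Lemma \ref{basic}(3), there are algebraic sets $Z$ and $Z'$, defined over small closed subfields $A\supseteq E$ and $B\supseteq E$ respectively, such that
\begin{equation}\label{present}
X=\pi Z(M),\qquad M^m\setminus X=\pi Z'(M).
\end{equation}
Since $\Gamma$ preserves $X$, each equality remains true when $Z$ or $Z'$ is replaced by a $\Gamma$-conjugate. By Proposition \ref{move}(1), we may therefore assume first that $A$ is free from $c$ over $E$, and then that $B$ is free from $\sigma^{-1}(A(c))$ over $E$. Thus $\sigma B$ is free from $A(c)$ over $E$.

The point $c$ lies in $\pi Z(M)$ and in $M^m\setminus\sigma X=\pi(\sigma Z')(M)$. Proposition \ref{fibre} gives a variety
\[
U\subseteq Z\times_m\sigma Z'
\]
that is defined over $A\cdot\sigma B$ and has a simple $M$-point. Take $\tau$ and $\theta$ from Proposition \ref{move}(2). Applying $\theta$ to the equations of $U$ gives a variety
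\[
\theta U\subseteq Z\times_m\tau Z'
\]
defined over $M$.

For each $i$, the variety $U$ has a simple $R_i$-point. By the Jacobian criterion and Tarski's theorem, this is a quantifier-free condition, in the language of rings with $<_i$, on the coefficients of generators of its ideal. Since $\theta$ preserves $<_i$, the variety $\theta U$ also has a simple $R_i$-point. As $M$ is PRC, $\theta U$ has an $M$-point. The projection of this point lies in $\pi Z(M)=X$. It also lies in $\pi(\tau Z')(M)$, which equals $M^m\setminus X$ by \eqref{present} because $\tau\in\Gamma$. This is a contradiction.

Hence $e\in\dcl^{\eq}(E)$. Write $e=f(d)$, with $f$ a $\emptyset$-definable function and $d$ a finite tuple from $E$. The tuple $d$ has finitely many conjugates $d^1,\dots,d^s$ over $e$, and $f(d^j)=e$ for each $j$. So an automorphism of $M$ fixes $e$ if and only if it permutes the $d^j$. This happens if and only if it fixes the coefficients of the polynomial
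\[
\prod_{j=1}^s\Bigl(t-\sum_h d^j_h\,t_h\Bigr).
\]
These coefficients form a canonical parameter for $X$ in $M$.
\end{proof}

\end{document}
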